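\documentclass[aps,prd,onecolumn,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\vac}{|0_M\rangle}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title{Near-perfect Bell pairs from the spatiotemporal entanglement of the vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a pair of extended two-level detectors, one in the past and one in the right Rindler wedge, can draw an almost perfect Bell pair from the vacuum of a free scalar field of any mass. The protocol is non-perturbative and involves no signalling or postselection. With $N$ pulses per detector, the Bell fidelity tends to $1-2^{-N}$ as the interaction regions approach the horizon, so two pulses already violate a Bell inequality. We also find how the best possible fidelity scales with the separation. For regions a distance $d$ apart, the smallest infidelity that any non-communicating detectors can reach is of order $1/\ln^2(\ell/d)$, where $\ell$ is the Compton wavelength or, for a massless field, the size of the regions. Two-level detectors attain this order, and the same law governs the approach to Tsirelson's bound.
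\end{abstract}

\maketitle

The thermal response of an accelerated detector is a local sign that the Minkowski vacuum is entangled across a horizon~\cite{unruh,crispino}. Part of this entanglement can be harvested by two detectors that couple to the field in spacelike~\cite{valentini,reznik} or timelike~\cite{olson} separated regions. The harvested state is of direct use for teleportation only when it is close to a Bell pair, and weakly coupled detectors stay close to a product state.

Dahal and Hymas~\cite{dahal} recently considered the past and right wedges, whose modes had been related by Higuchi \textit{et al.}~\cite{higuchi}. They found a positive negativity for two null-separated detectors at second order in the coupling, and proposed it as a resource for teleportation. The resulting fidelity exceeds the classical value only perturbatively. Moreover, as they note, their detectors are in causal contact. In fact their entangling amplitude is proportional to
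\begin{equation}
\int d\tau\,d\chi\,\frac{e^{-\tau^2-\chi^2}e^{iE(\chi-\tau)}}{\cosh[a(\chi-\tau)/2]\,\sinh[a(\chi+\tau)/2-i0]},
\end{equation}
where $\tau,\chi$ are the detector times, $E$ is the level spacing and $a$ the acceleration. The principal value is odd in $\chi+\tau$ and integrates to zero. What remains is the pole, that is, the state-independent field commutator. By the criterion of Ref.~\cite{tjoa}, this is communication through the field.

Previous studies have approached useful harvesting from two sides. For detectors, derivative couplings can cancel the commutator term~\cite{teixido}, and optimized switching raises the negativity by orders of magnitude, up to the limit of perturbation theory~\cite{morote}. Perturbatively harvested states can violate the Clauser--Horne--Shimony--Holt (CHSH) inequality after filtering~\cite{reznik}, but were found not to do so directly~\cite{koga}. Beyond perturbation theory, one pulse per detector extracts nothing~\cite{simidzija}. On the algebraic side, regions that touch violate the CHSH inequality maximally~\cite{sw87}, and arbitrary local unitaries can embezzle any entangled state from complementary wedges~\cite{vanluijk}. Explicit near-optimal observables have now been constructed, again for complementary wedges~\cite{caribe,guimaraes}. At a nonzero distance $d$, the strongest short-distance restriction we know of is due to Summers and Werner~\cite{sw95}. For mass $m$, it keeps the CHSH value below $2\sqrt2$ by an amount proportional to $1-e^{-md}$.

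In this work, we give an explicit pulse sequence with which two Unruh--DeWitt qubits harvest a Bell pair of any desired fidelity below one. We then prove a bound for all detectors in which the Summers--Werner deficit, of order $md$, is replaced by $1/\ln^2(1/md)$. Finally, we show that two-level detectors reach this bound up to a constant factor. To our knowledge, all three results are new.

We set $\hbar=c=1$ and consider a free real scalar field $\hat\phi$ of mass $m\ge0$ in $3+1$ dimensions. The past wedge $t<-|z|$ and the right wedge $z>|t|$ meet along a horizon. We pick the point $(t,z)=(-z_0,z_0)$ on it, put $T=t+z_0$ and $s=z-z_0$, and define
\begin{equation}
\OO_{R,P}=\{\,\pm s-|T|>d/2,\quad \pm s+|T|<\ell/2,\quad |\mathbf x_\perp|<\ell/2\,\},\qquad \Lambda=\ln(\ell/d)>0, \label{eq:regions}
\end{equation}
with the upper sign for $R$. We take $\ell=1/m$ if $m>0$, while $\ell$ is arbitrary if $m=0$. For $z_0\ge\ell/4$, $\OO_P$ lies in the past wedge and $\OO_R$ in the right wedge. Although the wedges are causally connected, these two regions are spacelike separated by the distance $d$, so no signal can pass between them. Moving the base point to $(z_0,-z_0)$ or to the origin gives the same results for the future--left and right--left pairs.

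The two regions carry a localized form of the Unruh effect. Fix a Rindler frequency $\omega>0$ in units of the acceleration, and let $\lambda=e^{-\pi\omega}$. In Supplementary Information Sec.~I we construct commuting oscillators $\hat a^R$ and $\hat a^P$, supported in $\OO_R$ and $\OO_P$, such that
\begin{equation}
\big\|(\hat a^R-\lambda\hat a^{P\dagger})\vac\big\|^2,\ \ \big\|(\hat a^P-\lambda\hat a^{R\dagger})\vac\big\|^2\ \le\ \frac{(1+\epsilon)\,\pi^4}{(e^{2\pi\omega}-1)\,\Lambda^2} \label{eq:unruh}
\end{equation}
for any fixed $\epsilon>0$ and all large $\Lambda$. The pair is therefore close to a two-mode squeezed state at the Unruh temperature. The squeezing grows without limit as $\omega\to0$, a fact exploited in Ref.~\cite{sw87}.

We now describe the first protocol. Each detector is at rest, starts in its ground state $|0\rangle$, and has the Hamiltonian
\begin{equation}
H(T)=E(T)\,|1\rangle\langle1|+\sigma_x\int d^3x\,f(T,\mathbf x)\,\hat\phi(T,\mathbf x), \label{eq:H}
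\end{equation}
with $f$ real, smooth and compactly supported in its own region. The coupling consists of $N$ pulses. The level spacing vanishes during each pulse and accumulates a phase $\pi/2$ between pulses. In the interaction picture, the $j$th pulse of the right detector is then, exactly and up to a phase,
\begin{equation}
U_j=e^{-i\sigma_{(j)}\hat q_j/2}, \label{eq:pulse}
\end{equation}
where $\sigma_{(j)}$ is $\sigma_x$ for odd $j$ and $\sigma_y$ for even $j$, and $\hat q_j$ is a smeared field. We choose zero-frequency wave packets that form a chain,
\begin{equation}
[\hat q_j,\hat q_{j+1}]=i\pi,\qquad [\hat q_j,\hat q_k]=0\quad\text{for }|j-k|\ge2. \label{eq:chain}
\end{equation}
The past detector applies the complex conjugate sequence to the mirror images of these packets.

A commutator $i\pi$ makes neighbouring Weyl operators anticommute, as in grid codes~\cite{gkp} and in the observables of Ref.~\cite{caribe}. Conditional displacements have also been used to transfer oscillator states to qubit registers~\cite{hastrup}. The feature of the chain (\ref{eq:chain}) is that a single qubit suffices, and every additional pulse halves the error.

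Let $F=\langle\Phi|\rho|\Phi\rangle$ be the overlap of the final detector state with $|\Phi\rangle=(|00\rangle+|11\rangle)/\sqrt2$, and let $S$ be its CHSH value. We prove in Supplementary Information Sec.~IIA that, for all $N\ge1$ and all $\Lambda$ above an absolute constant,
\begin{equation}
\big|F-(1-2^{-N})\big|\le\tfrac34\,\varepsilon_N,\qquad S\ge2\sqrt2\,\big(1-2^{-N}-\varepsilon_N\big), \label{eq:main1}
\end{equation}
where
\begin{equation}
\varepsilon_N=\delta^2+N^2e^{-\pi^2/(8\delta^2)},\qquad \delta^2=17(N+2)/\Lambda. \label{eq:eps}
\end{equation}
At fixed $N$, $\varepsilon_N$ vanishes as $d/\ell\to0$. One pulse gives $F\to1/2$, in agreement with the no-go theorem~\cite{simidzija}. Two pulses give $F\to3/4$ and a limiting CHSH value of at least $3/\sqrt2>2$. Taking $N=\lceil\log_2\Lambda\rceil$ gives $1-F=O(\ln\Lambda/\Lambda)$.

This convergence is only logarithmic in the separation, and no detector can avoid that. Allow each party an arbitrary apparatus, with an arbitrary coupling to the field in its region and a qubit as output. The parties may share randomness, but they have no prior entanglement and do not communicate or postselect. We show in Supplementary Information Sec.~III that, for every $\Lambda>0$,
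\begin{equation}
1-F\ge\frac{1}{2(\Lambda+3)^2},\qquad 2\sqrt2-S\ge\frac{2\sqrt2-2}{(\Lambda+3)^2}. \label{eq:main2}
\end{equation}
The mechanism is an uncertainty relation. An observable that is almost perfectly correlated with one behind a horizon must be almost invariant under boosts. However, an observable in $\OO_R$ loses its correlation with itself after a boost of rapidity about $2\Lambda$, so its boost frequency has a spread of at least order $1/\Lambda$. For $m>0$, the proof uses only the mass gap above a unique vacuum and the Bisognano--Wichmann property~\cite{bw}. It thus applies to interacting theories with these properties, and to entire wedges a distance $d$ apart.

A second protocol reaches the order of Eq.~(\ref{eq:main2}). It uses many oscillators obeying Eq.~(\ref{eq:unruh}), grouped into blocks of two. Each detector coherently finds the first block in which its two occupation numbers differ, and takes over the qubit that records which is larger. This is von Neumann's method of unbiasing a coin~\cite{vonneumann}, known in quantum form from entanglement concentration~\cite{blume}. Finitely many pulses of Eq.~(\ref{eq:H}), interleaved with rotations of the detector, approximate this operation to any accuracy (Supplementary Information Secs.~IIB and IIC). For the supremum $F_{\rm opt}$ over all the strategies allowed above, we obtain
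\begin{equation}
\frac{3\pi^4}{32}\ \le\ \liminf_{\Lambda\to\infty}\Lambda^2(1-F_{\rm opt})\ \le\ \limsup_{\Lambda\to\infty}\Lambda^2(1-F_{\rm opt})\ \le\ 2\pi^4, \label{eq:main3}
\end{equation}
where the last inequality is achieved by two-level detectors. Since $S\ge2\sqrt2(2F-1)$, the optimal CHSH deficit is also of exact order $\Lambda^{-2}$.

These results make the teleportation proposal of Ref.~\cite{dahal} quantitative. Standard teleportation through a state of Bell fidelity $F$ has average fidelity $(2F+1)/3$~\cite{horodecki}. The first protocol therefore approaches $1-2^{1-N}/3$. This is $5/6$ for two pulses and exceeds $0.99$ for seven, against the classical limit of $2/3$. No distillation is needed, and the only communication is the usual two-bit message sent after the harvesting.

Our results concern what is possible in principle. Unlike the pointlike detectors of Ref.~\cite{dahal}, ours are extended and strongly coupled. As in other pulsed models~\cite{simidzija}, each qubit responds to its whole spatial profile at once, which idealizes its internal dynamics but allows no signalling between the regions. The ratios $\ell/d$ needed for our estimates are far beyond experiment. Some exponential cost is unavoidable, since Eq.~(\ref{eq:main2}) requires $\ell/d\ge\exp\{[2(1-F)]^{-1/2}-3\}$. We have not bounded the number of pulses in the second protocol.

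We have shown that the past--right entanglement of the vacuum can be converted deterministically into a near-perfect Bell pair on two qubits, and that the optimal error falls as the inverse square of $\ln(\ell/d)$. The constants in Eq.~(\ref{eq:main3}) differ by a factor of $64/3$. Closing this gap, and deciding whether $1-2^{-N}$ is optimal for $N$ pulses, remain open.

\clearpage
\begin{center}
\textbf{\large Supplementary Information}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Scalar field near the past--right horizon}

\subsection{Localized quadratures}

We write $\Omega=\vac$, use $\ev{\cdot}$ for vacuum expectation values, and drop hats. Put $s_1=\ell/\Lambda^2$ and $\Lambda_0=\ln(s_1/d)=\Lambda-2\ln\Lambda$. Let $u(\mathbf x_\perp)$ be real, smooth, $L^2$-normalized and supported in $|\mathbf x_\perp|\le\ell/4$. For a smooth complex function $h(s)$ supported in $d\le|s|\le s_1$, define
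\begin{equation}
J_u(h)=\frac1{\sqrt2}\int_{T=0}ds\,d^2x_\perp\;u\,\big(h\,\partial_T\phi+h'\phi\big).
\end{equation}
The canonical commutation relations give
\begin{equation}
[J_{u_1}(h_1),J_{u_2}(h_2)]=i\int u_1u_2\,d^2x_\perp\int h_1'h_2\,ds. \label{s:ccr}
\end{equation}

Let tildes denote unitary Fourier transforms with kernel $e^{-i\mathbf k\cdot\mathbf x}$, and put $\kappa^2=m^2+k_\perp^2$ and $k_0^2=k^2+\kappa^2$. The plane wave expansion gives
\begin{equation}
\|J_u(h)\Omega\|^2=\int dk\,d^2k_\perp\,\frac{(k_0+k)^2}{4k_0}\,|\tilde h|^2|\tilde u|^2\le\int_0^\infty k\,|\tilde h|^2dk+\frac{\bar\kappa}{4}\|h\|_2^2, \label{s:norm}
\end{equation}
where $\bar\kappa=m+\|\nabla u\|_2$. Here we used $(k_0+k)^2=4k_0\max(k,0)+(k_0-|k|)^2$ and $(k_0-|k|)^2\le\kappa k_0$.

Let $G(s,y)$ be any smooth, compactly supported extension of $h$ to the half plane $y\ge0$. Since $|\alpha-\beta|^2\ge-4\,\mathrm{Re}(\bar\alpha\beta)$,
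\begin{equation}
\int|(\partial_s-i\partial_y)G|^2ds\,dy=\int|k\tilde G-\partial_y\tilde G|^2dk\,dy\ge-\int_0^\infty\!dk\,2k\int_0^\infty\!dy\,\partial_y|\tilde G|^2=2\int_0^\infty k\,|\tilde h|^2dk.
\end{equation}
In the conformal coordinates $s+iy=d\,e^{\xi+i\vartheta}$, Eq.~(\ref{s:norm}) thus becomes
\begin{equation}
\|J_u(h)\Omega\|^2\le\frac12\int d\xi\int_0^\pi d\vartheta\,|(\partial_\xi-i\partial_\vartheta)G|^2+\frac{\bar\kappa}{4}\|h\|_2^2. \label{s:ext}
\end{equation}

\subsection{Paired modes in the two sectors}

Take a real $b\in C_c^\infty(0,\Lambda_0)$ and $\omega\ge0$. Set $h(s)=b(\xi)e^{-i\omega\xi}$ for $s=de^\xi>0$, with $h=0$ for $s\le0$, and let $\check h(s)=h(-s)$. An extension of $h+\lambda\check h$ is
\begin{equation}
G=\big[b(\xi)+ic(\vartheta)b'(\xi)\big]e^{-i\omega\xi-\omega\vartheta},\qquad c(\vartheta)=\pi\,\frac{e^{2\omega\vartheta}-1}{e^{2\pi\omega}-1}-\vartheta,
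\end{equation}
because $c(0)=c(\pi)=0$. Expressions at $\omega=0$ are understood as limits, so $c=0$ there. Direct differentiation gives
\[
|(\partial_\xi-i\partial_\vartheta)G|^2=\big[(1+c')^2b'^2+c^2b''^2\big]e^{-2\omega\vartheta}.
\]
Inserting this into Eq.~(\ref{s:ext}), we find
\begin{equation}
\|J_u(h+\lambda\check h)\Omega\|^2\le\frac{\pi^2\omega}{e^{2\pi\omega}-1}\int b'^2d\xi+\frac\pi2\max c^2\int b''^2d\xi+\frac{\bar\kappa s_1}{2}\max b^2. \label{s:pair}
\end{equation}
The extension $G^*(\xi,\pi-\vartheta)$ gives the same bound for $J_u(\check h^*+\lambda h^*)$.

For $\omega>0$, choose $b(\xi)=(\omega\Lambda_0)^{-1/2}\beta(\xi/\Lambda_0)$, where $\beta\in C_c^\infty(0,1)$ has $\int\beta^2=1$ and $\int\beta'^2<(1+\epsilon)\pi^2$. Smoothing $\sqrt2\sin\pi x$ provides such a $\beta$. By Eq.~(\ref{s:ccr}),
\begin{equation}
a^R=J_u(h),\qquad a^P=-J_u(\check h^*)
\end{equation}
are annihilation operators of two independent oscillators. They satisfy $a^R-\lambda a^{P\dagger}=J_u(h+\lambda\check h)$ and $a^P-\lambda a^{R\dagger}=-J_u(\check h^*+\lambda h^*)$. The last two terms of Eq.~(\ref{s:pair}) are $O(\Lambda^{-4})$ and $O(\bar\kappa\ell\Lambda^{-3})$. This proves Eq.~(\ref{eq:unruh}), uniformly over transverse profiles with $\bar\kappa\ell=O(\ln^2\Lambda)$.

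\subsection{Coupling a detector to a quadrature}

Let $q$ be a real linear combination of the $J_u(h)$, with each $h$ real and supported in $s>0$. Then $q=\int(v\,\partial_T\phi-\phi\,\partial_Tv)\,d^3x$ for a real solution $v$ of the Klein--Gordon equation, whose data at $T=0$ lie in $d\le s\le s_1$, $|\mathbf x_\perp|\le\ell/4$. Let $\zeta(T)$ rise smoothly from $0$ to $1$ within any chosen subinterval of $(0,d/4)$, and put
\begin{equation}
f=-(\partial_T^2-\nabla^2+m^2)(\zeta v).
\end{equation}
Integration by parts gives $\int f\phi\,d^4x=q$. The function $f$ vanishes outside the chosen time interval. By finite propagation speed, it is supported in $\OO_R$ for large $\Lambda$. Profiles in $s<0$ give functions in $\OO_P$ in the same way.

In the interaction picture, the monopole is $\sigma=\sigma_x\cos\alpha+\sigma_y\sin\alpha$ with $\alpha=\int^TE$. It is constant during a pulse. As $\sigma^2=1$, the commutator of the interaction Hamiltonian at two times within a pulse is a number. The Magnus series terminates, and the pulse equals $e^{-i\sigma q}$ up to a phase. Steps of $\pi/2$ in $\alpha$ give the axes $\sigma_x,\sigma_y,-\sigma_x,-\sigma_y,\dots$. Absorbing the signs and a factor $1/2$ in $f$ yields Eq.~(\ref{eq:pulse}). The couplings of the two detectors commute, so the total evolution factorizes as $U_RU_P$.

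\section{Entanglement extraction}

\subsection{The $N$-pulse protocol}

Fix one transverse profile $u$ with $\bar\kappa\ell=O(1)$. The function $\beta(x)=2\sin(\pi x/2)$ on $[0,2]$ satisfies
\begin{equation}
\int_0^1\beta'(x)\beta(x+1)\,dx=\pi,\qquad \frac\pi2\int_0^2\beta'^2dx<16, \label{s:beta}
\end{equation}
the second expression being $\pi^3/2$. By approximating it in $H^1$ and rescaling, we fix a $\beta\in C_c^\infty(0,2)$ with the same two properties. With $w=\Lambda_0/(N+2)$, define for $j=1,\dots,N+1$
\begin{equation}
h_j(de^\xi)=\beta\big(\xi/w-(N+1-j)\big),\qquad q_j=J_u(h_j),\qquad \check q_j=-J_u(\check h_j).
\end{equation}
The index $N+1$ is used only in the proof. Only neighbouring profiles overlap, so Eqs.~(\ref{s:ccr}) and (\ref{s:beta}) give Eq.~(\ref{eq:chain}), together with $[\check q_j,\check q_k]=-[q_j,q_k]$. For $D_j=q_j-\check q_j$, Eq.~(\ref{s:pair}) at $\omega=0$ gives
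\begin{equation}
\ev{D_j^2}\le16(N+2)/\Lambda_0+O(\Lambda^{-2})\le\delta^2 \label{s:D}
\end{equation}
for large $\Lambda$, uniformly in $N$.

The right detector undergoes $U_R=U_N\cdots U_1$. The past detector undergoes the pulses $e^{+i\bar\sigma_{(j)}\check q_j/2}$ in the same order, where the bar is complex conjugation of the matrix. Since $|\Phi\rangle\langle\Phi|=\frac14(1+\sum_i\sigma_i\otimes\bar\sigma_i)$,
\begin{equation}
F=\frac14\Big(1+\sum_{i=x,y,z}\ev{A_iB_i}\Big),\qquad A_i=\langle0|U_R^\dagger\sigma_iU_R|0\rangle,\quad B_i=\langle0|U_P^\dagger\bar\sigma_iU_P|0\rangle. \label{s:F}
\end{equation}

We compute $A_i$ by conjugating with one pulse at a time, starting from the last. Put $L_j^\pm=\sigma_z(1\mp\sigma_{(j)})/2$. The Pauli algebra and Eq.~(\ref{eq:chain}) give
\begin{equation}
U_j^\dagger\sigma_zU_j=L_j^+e^{iq_j}+L_j^-e^{-iq_j},\qquad U_{j-1}^\dagger e^{\pm iq_j}U_{j-1}=\mp i\sigma_{(j-1)}e^{\pm iq_j}.
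\end{equation}
Write $\doteq$ for equality up to a phase in each term. We have $L_j^\pm\doteq(\sigma_z+\sigma_{(j-1)})/2$ and $\sigma_{(j)}L_j^\pm=\pm L_j^\pm$. Hence
\begin{equation}
U_{j-1}^\dagger\,e^{\pm iq_j}L_j^\pm\,U_{j-1}\doteq\tfrac12\,e^{\pm iq_j}\Big(1+e^{iq_{j-1}}L_{j-1}^++e^{-iq_{j-1}}L_{j-1}^-\Big). \label{s:rec}
\end{equation}
The pulses $U_{j-2},\dots,U_1$ commute with $q_j,\dots,q_N$. The first term therefore takes no further part in the recursion, while the other two repeat it. The recursion ends with $\langle0|L_1^\pm|0\rangle=1/2$.

The two Pauli matrices that anticommute with $\sigma_{(N)}$ obey $U_N^\dagger\sigma_iU_N\doteq L_N^+e^{iq_N}+L_N^-e^{-iq_N}$. They enter the recursion at level $N_i=N$. The third commutes with $U_N$ and enters at level $N_i=N-1$. (For $N=1$ it gives $\langle0|\sigma_x|0\rangle=0$.) We obtain
\begin{equation}
A_i=\sum_{r=1}^{N_i}\sum_{\mathbf n\in\mathcal W_r}\alpha_{\mathbf n}\,e^{i\mathbf n\cdot\mathbf q},\qquad |\alpha_{\mathbf n}|=2^{-r}\ \text{ on }\mathcal W_r.
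\end{equation}
Here $\mathcal W_r$ consists of the $2^r$ vectors with $n_j=\pm1$ for $N_i-r<j\le N_i$ and all other entries zero.

The antilinear map that conjugates matrices and sends $e^{i\mathbf x\cdot\mathbf q}$ to $e^{-i\mathbf x\cdot\check{\mathbf q}}$ preserves products and takes $U_R$ to $U_P$. Thus $B_i=\sum\bar\alpha_{\mathbf n}e^{-i\mathbf n\cdot\check{\mathbf q}}$. Because the vacuum is Gaussian,
\begin{equation}
\ev{A_iB_i}=\sum_{\mathbf n,\mathbf n'}\alpha_{\mathbf n}\bar\alpha_{\mathbf n'}\,e^{-\ev{Y_{\mathbf n\mathbf n'}^2}/2},\qquad Y_{\mathbf n\mathbf n'}=\mathbf n\cdot\mathbf q-\mathbf n'\cdot\check{\mathbf q}.
\end{equation}

The diagonal terms have total weight $\sum_r2^{-r}=1-2^{-N_i}$, and $Y_{\mathbf n\mathbf n}=\mathbf n\cdot\mathbf D$. Averaging over the signs in $\mathcal W_r$ removes the cross terms in $\ev{(\mathbf n\cdot\mathbf D)^2}$, so its average is at most $r\delta^2$. The diagonal sum therefore differs from $1-2^{-N_i}$ by at most $\sum_r2^{-r}r\delta^2/2\le\delta^2$.

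For $\mathbf n\ne\mathbf n'$, let $j$ be the largest index with $n_j\ne n_j'$. Then
\begin{equation}
[Y_{\mathbf n\mathbf n'},D_{j+1}]=\sum_k(n_k-n_k')[q_k,q_{j+1}]=i\pi(n_j-n_j').
\end{equation}
The uncertainty relation and Eq.~(\ref{s:D}) give $\ev{Y_{\mathbf n\mathbf n'}^2}\ge\pi^2/(4\delta^2)$. Since $\sum|\alpha_{\mathbf n}|=N_i\le N$, the off-diagonal terms total at most $N^2e^{-\pi^2/(8\delta^2)}$. Thus
\begin{equation}
\big|\ev{A_iB_i}-(1-2^{-N_i})\big|\le\varepsilon_N.
\end{equation}
With $\sum_i2^{-N_i}=4\cdot2^{-N}$, Eq.~(\ref{s:F}) gives the fidelity in Eq.~(\ref{eq:main1}).

For $i\ne i'$, measuring $\sigma_i,\sigma_{i'}$ on one detector and $(\bar\sigma_i\pm\bar\sigma_{i'})/\sqrt2$ on the other gives the CHSH value $\sqrt2(\ev{A_iB_i}+\ev{A_{i'}B_{i'}})$. The two axes with $N_i=N$ yield the second part of Eq.~(\ref{eq:main1}). The same settings give $S\ge2\sqrt2(2F-1)$ for any state, because $\sigma_i\otimes\bar\sigma_i\ge2|\Phi\rangle\langle\Phi|-1$.

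\subsection{A protocol with optimal scaling}

Fix $\omega,\epsilon>0$ and let $M=\lceil\ln^2\Lambda\rceil$. For $k=1,\dots,M$, take two transverse profiles equal to a fixed annular bump times $\cos k\varphi$ and $\sin k\varphi$, where $\varphi$ is the azimuthal angle. After normalization these profiles are orthonormal and have $\bar\kappa\ell=O(M)$. Block $k$ consists of the two corresponding pairs $(a^R,a^P)$ from Sec.~IB. By rotational invariance, two-point functions between different blocks vanish. The vacuum is Gaussian, so it restricts to a product state over the blocks.

The operators $(a^R-\lambda a^{P\dagger})/\sqrt{1-\lambda^2}$ and $(a^P-\lambda a^{R\dagger})/\sqrt{1-\lambda^2}$ give four independent annihilation operators in each block. Their common ground state is
\begin{equation}
|\Psi\rangle=(1-\lambda^2)\sum_{n,n'}\lambda^{n+n'}|n,n'\rangle_R\,|n,n'\rangle_P. \label{s:ideal}
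\end{equation}
Let $Q_k$ project block $k$ onto $|\Psi\rangle$. Since $1-Q_k$ is bounded by the sum of the four number operators, Eq.~(\ref{eq:unruh}) gives
\begin{equation}
\ev{1-Q_k}\le\eta:=\frac{4(1+\epsilon)\pi^4\lambda^2}{(1-\lambda^2)^2\Lambda^2}.
\end{equation}
Call a block tied on one side if $n=n'$ there, and let $\Pi_k$ project onto block $k$ being tied on both sides. In $|\Psi\rangle$ this has probability $p=(1-\lambda^2)/(1+\lambda^2)$. By the triangle inequality, $\ev{\Pi_k}\le p':=(\sqrt p+\sqrt\eta)^2$.

Consider a number state of one party's $2M$ oscillators in which some block is untied. It is specified by one bit, which records whether $n>n'$ in the first untied block, and by the number state obtained on sorting that block. The Fock space thus splits as $(\mathbb C^2\otimes\mathcal K)\oplus\mathcal T$, where $\mathcal T$ contains the fully tied states. Let $V_R$ and $V_P$ swap this $\mathbb C^2$ with the respective detector and act trivially on $\mathcal T$.

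The projectors $E_k=\Pi_1\cdots\Pi_{k-1}(1-\Pi_k)$ and $\Pi_1\cdots\Pi_M$ sum to one. They commute with $V_RV_P$ and with all detector observables, so their contributions to $1-F$ add. On the range of $E_kQ_k$, both parties select block $k$. The amplitudes in Eq.~(\ref{s:ideal}) are symmetric under $n\leftrightarrow n'$, so the two bits are exactly in $|\Phi\rangle$ there. Only $E_k(1-Q_k)\Omega$ can contribute to the $k$th error term, and
\begin{equation}
1-F\le\sum_{k=1}^M\ev{\Pi_1\cdots\Pi_{k-1}(1-Q_k)}+\ev{\Pi_1\cdots\Pi_M}\le\frac{\eta}{1-p'}+p'^M.
\end{equation}
As $\Lambda\to\infty$, $p'\to p<1$ and $\Lambda^2p'^M\to0$. Therefore
\begin{equation}
\limsup_{\Lambda\to\infty}\Lambda^2(1-F)\le2\pi^4(1+\epsilon)\frac{1+\lambda^2}{(1-\lambda^2)^2}.
\end{equation}
Both $\epsilon$ and $\lambda$ can be taken arbitrarily small. This proves the last inequality in Eq.~(\ref{eq:main3}).

\subsection{Synthesis from pulses}

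We now show that two-level detectors can approximate $V_R$ and $V_P$. Universality of conditional displacements is familiar from oscillator control~\cite{eickbusch}, and we prove the form needed here. The space is $\mathbb C^2\otimes\mathcal H$, where $\mathcal H$ carries one party's $2M$ oscillators. By Sec.~IC, the available gates are detector rotations and $e^{i\sigma_xq}$ for every real combination $q$ of their quadratures.

Let $\mathcal G$ be the strong closure, within the unitary group, of the group these gates generate. Let $\mathfrak g$ be the set of bounded self-adjoint $X$ with $e^{itX}\in\mathcal G$ for all $t$. By the Trotter formulas, $\mathfrak g$ is a real vector space closed under $i[\cdot,\cdot]$. It is also closed under bounded strong limits and under conjugation by $\mathcal G$.

Conjugating $\sigma_z$ by $e^{\pm i\sigma_xq/2}$, and taking sums and differences, shows that $\sigma_z\cos q$ and $\sigma_y\sin q$ lie in $\mathfrak g$. Rotations then give $\sigma_i\otimes X$ for every $i$ and every self-adjoint Weyl polynomial $X$. The Weyl operators act irreducibly on $\mathcal H$, so Kaplansky's density theorem extends this to all bounded self-adjoint $X$.

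The commutators $i[\sigma_x\otimes X,\sigma_x\otimes X']=1\otimes i[X,X']$ supply $1\otimes X$ for all traceless self-adjoint $X$ of finite rank. Any bounded self-adjoint $X$ is a bounded strong limit of these: truncate it to $n$ basis vectors and cancel the trace evenly on the next $n$. Thus $\mathfrak g$ contains every bounded self-adjoint operator, and $\mathcal G$ every unitary.

By the Stone--von Neumann theorem, the field Hilbert space is $\mathcal H$ tensored with a multiplicity space, so strong convergence carries over to it. For each $\Lambda$, finite gate sequences therefore approximate $V_RV_P|00\rangle\Omega$ arbitrarily well.

\section{Bounds on entanglement extraction}

\subsection{Boost spectrum of a local observable}

Let $\mu$ be the supremum of $\ev{AB}$ over bounded self-adjoint $A$ in $\OO_R$ and $B$ in $\OO_P$ with zero mean and unit variance. We first bound $\mu$.

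Consider the wedge $W=\{s+d/2>|T|\}$. Its causal complement contains $\OO_P$, and its translate by $d$ in the $s$ direction contains $\OO_R$. Let $K$ generate the boosts that preserve $W$. The Bisognano--Wichmann theorem~\cite{bw} states that the vacuum modular operator of $W$ is $e^{-2\pi K}$. Thus there is an antiunitary involution $\mathcal J$, with $\mathcal JK\mathcal J=-K$, such that
\begin{equation}
e^{-\pi K}A\Omega=\mathcal JA\Omega,\qquad e^{\pi K}B\Omega=\mathcal JB\Omega \label{s:bw}
\end{equation}
for self-adjoint $A$ in the algebra of $W$ and self-adjoint $B$ in its commutant.

The vector $\psi=e^{-\pi K/2}A\Omega$ obeys $\mathcal J\psi=\psi$. Its spectral measure $\nu$ for $K$ is therefore even, and $\int\cosh(\pi k)\,d\nu=1$. In the same way, $\psi'=e^{\pi K/2}B\Omega$ obeys $\langle\psi'|\cosh\pi K|\psi'\rangle=1$. Since $\ev{AB}=\langle\psi|\psi'\rangle$, the Cauchy--Schwarz inequality gives
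\begin{equation}
\ev{AB}^2\le\int\frac{d\nu}{\cosh\pi k}\le g(0),\qquad g(\theta):=\langle\psi|e^{i\theta K}|\psi\rangle=\int\cos(k\theta)\,d\nu. \label{s:cs}
\end{equation}

\subsection{Decay under boosts}

We claim that
\begin{equation}
|g(\theta)|\le4e^{2\Lambda-\theta}\qquad(\theta\ge0). \label{s:decay}
\end{equation}
The analytic continuations used below are standard tools in the study of nuclearity and clustering~\cite{bdl,fredenhagen}.

For $m>0$, let $P^0$ and $P^z$ be the energy and momentum of the field. Then $A\Omega=e^{-idP^z}A_0\Omega$ for a self-adjoint $A_0$ in $W$ with zero mean and unit variance. Poincar\'e covariance gives
\begin{equation}
e^{i\theta K}e^{-idP^z}A_0\Omega=e^{id(P^0\sinh\theta-P^z\cosh\theta)}e^{i\theta K}A_0\Omega.
\end{equation}
By Eq.~(\ref{s:bw}) and the spectrum condition, both sides are analytic for $0<\mathrm{Im}\,\theta<\pi$ and continuous up to the boundary. Setting $\theta=i\pi/2$ gives $\psi=e^{-dP^0}\psi_0$, where $\psi_0=e^{-\pi K/2}A_0\Omega$ is orthogonal to $\Omega$ and has norm at most one. With $P^0_\theta=e^{i\theta K}P^0e^{-i\theta K}$,
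\begin{equation}
g(\theta)=\langle\psi_0|e^{-d(P^0+P^0_\theta)}e^{i\theta K}|\psi_0\rangle,\qquad P^0+P^0_\theta=2\cosh(\theta/2)\,P^0_{\theta/2}.
\end{equation}
On the complement of $\Omega$ we have $P^0_{\theta/2}\ge m$. Hence $|g(\theta)|\le e^{-x}$ with $x=md\,e^{\theta/2}=e^{\theta/2-\Lambda}$. As $e^{-x}\le4/x^2$, Eq.~(\ref{s:decay}) follows.

For $m=0$, the null coordinates $X_\pm=s+d/2\pm T$ lie in $(d,\ell)$ on $\OO_R$, and a boost multiplies them by $e^{\pm\theta}$. Put $e^{\theta_0}=4\ell^2/d^2$. For $\theta\ge\theta_0$, any point of $\OO_R$ and any point of its boosted image satisfy
\begin{equation}
\Delta T^2-\Delta s^2-\Delta\mathbf x_\perp^2\ge(de^\theta-\ell)(d-\ell e^{-\theta})-\ell^2\ge\tfrac94\ell^2-\ell^2>0.
\end{equation}
The massless commutator vanishes at timelike separation, so $A$ commutes with $A_\theta=e^{i\theta K}Ae^{-i\theta K}$.

The function $g$ is analytic for $|\mathrm{Im}\,\theta|<\pi$, and is continuous and bounded by one on the closed strip. Its boundary values $g(\theta-i\pi)=\ev{AA_\theta}$ and $g(\theta+i\pi)=\ev{A_\theta A}$ agree for $\theta>\theta_0$. By Morera's theorem, $g$ is a holomorphic function of $e^{\theta_0-\theta}$ on the punctured unit disc, and boundedness makes the puncture removable. The value there is the mean of $g$ over large real $\theta$, which is $\nu(\{0\})$. This vanishes, because $\psi\perp\Omega$ and the vacuum is the only boost-invariant state in Fock space. The Schwarz lemma gives $|g(\theta)|\le e^{\theta_0-\theta}$, which is Eq.~(\ref{s:decay}). For $\theta\le\theta_0$ the claim is trivial.

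\subsection{Correlation bound}

Since $1-\cos k\theta\le(\theta^2/\pi^2)(\cosh\pi k-1)$, we have $g(0)-g(\theta)\le(\theta^2/\pi^2)[1-g(0)]$. Taking $\theta=2\Lambda+4$ in Eq.~(\ref{s:decay}) gives
\begin{equation}
1-g(0)\ge\frac{\pi^2(1-4e^{-4})}{\pi^2+(2\Lambda+4)^2}\ge\frac{2}{(\Lambda+3)^2}.
\end{equation}
With Eq.~(\ref{s:cs}), this proves the first of the two bounds
\begin{equation}
1-\mu\ge\frac1{(\Lambda+3)^2},\qquad \liminf_{\Lambda\to\infty}\Lambda^2(1-\mu)\ge\frac{\pi^4}{8}. \label{s:mu}
\end{equation}

For the second, take any sequence of observables with $\Lambda\to\infty$ and $\Lambda^2(1-\ev{AB}^2)\to C<\infty$. Equation~(\ref{s:cs}) shows that $\nu(\mathbb R)\to1$ and
\begin{equation}
1-\ev{AB}^2\ge\int\Big(\cosh\pi k-\frac1{\cosh\pi k}\Big)d\nu\ge\int\tanh^2(\pi k)\,d\nu.
\end{equation}
The distributions of $x=2\Lambda k$ are therefore tight. A subsequence converges weakly to a probability measure $\nu_\infty$ with $(\pi^2/4)\int x^2d\nu_\infty\le C$. By Eq.~(\ref{s:decay}), its characteristic function vanishes outside $[-1,1]$.

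Such a measure has $\int x^2d\nu_\infty\ge\pi^2$, an inequality due to Bohman~\cite{bohman}. Indeed, the characteristic function is twice continuously differentiable, and it vanishes together with its second derivative at all nonzero integers. Both $d\nu_\infty$ and $x^2d\nu_\infty$ are thus uniform modulo $2\pi$. The ratio of their masses can then be read off on a small neighbourhood of the odd multiples of $\pi$, where $x^2\ge\pi^2-o(1)$. We conclude that $C\ge\pi^4/4$. As $1-\mu^2\le2(1-\mu)$, this completes the proof of Eq.~(\ref{s:mu}).

\subsection{Fidelity and CHSH value}

By linearity, shared randomness cannot increase $F$ or $S$, so we may take the two apparatuses to be initially uncorrelated. In the Heisenberg picture, each local operation is then a unital completely positive map from the output qubit into the algebra of its region. Equation~(\ref{s:F}) holds with self-adjoint contractions $A_i$ and $B_i$ in the two regions. Their means $a_i$ and $b_i$ form Bloch vectors, so $\sum_i|a_ib_i|\le1$. By the definition of $\mu$,
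\begin{equation}
\ev{A_iB_i}\le a_ib_i+\mu\sqrt{(1-a_i^2)(1-b_i^2)}\le\mu+(1-\mu)|a_ib_i|.
\end{equation}
Summing over $i$,
\begin{equation}
1-F\ge\frac{1-\mu}{4}\Big(3-\sum_i|a_ib_i|\Big)\ge\frac{1-\mu}{2}.
\end{equation}
Together with Eq.~(\ref{s:mu}), this gives the first part of Eq.~(\ref{eq:main2}). If $F\to1$, the Bloch vectors tend to zero, and the middle expression gives the first inequality in Eq.~(\ref{eq:main3}).

Finally, let $S=\ev{A_1C_1+A_2C_2}$ with $C_{1,2}=B_1\pm B_2$, for arbitrary self-adjoint contractions $A_{1,2}$ and $B_{1,2}$ in the two regions. Let $\mathbf a$ and $\mathbf c$ be the vectors of means of $A_{1,2}$ and $C_{1,2}$. Then $\mathbf a\cdot\mathbf c\le2$ and $\ev{C_1^2+C_2^2}\le4$, so
\begin{equation}
S\le\mathbf a\cdot\mathbf c+\mu\sqrt{(2-|\mathbf a|^2)(4-|\mathbf c|^2)}\le\mathbf a\cdot\mathbf c+\mu\big(2\sqrt2-|\mathbf a||\mathbf c|\big)\le2\sqrt2\,\mu+2(1-\mu).
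\end{equation}
With Eq.~(\ref{s:mu}), this gives the second part of Eq.~(\ref{eq:main2}).

\end{document}
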